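# Projective contraction and sustained oscillations in the diffusive SIS epidemic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the SIS reaction–diffusion model of Allen, Bolker, Lou and Nevai, who conjectured that its unique endemic equilibrium is globally attracting. We disprove the conjecture on every smooth bounded domain. If infected individuals diffuse sufficiently faster than susceptible ones, there are smooth transmission and recovery rates for which the equilibrium is unstable and a periodic solution is exponentially stable. The proof uses contraction in Hilbert's projective metric to reduce the model to a heat equation with scalar feedback.

**MSC:** 35K57, 35B10, 35B32, 92D30.

**Keywords:** SIS model, endemic equilibrium, Hilbert projective metric, singular limit, Hopf bifurcation.

## 1 Introduction

Once an infection is established in a heterogeneous habitat, does it settle at a constant level? A standard setting for this question is the model of Allen, Bolker, Lou and Nevai [2]:

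$$
\begin{aligned}
S_t&=d_S\Delta S-\beta(x)\frac{SI}{S+I}+\gamma(x)I,\\
I_t&=d_I\Delta I+\beta(x)\frac{SI}{S+I}-\gamma(x)I,
\end{aligned}\tag{1.1}
$$

with Neumann conditions on a bounded domain $\Omega$. Here $S$ and $I$ are the densities of susceptible and infected individuals, and $\beta,\gamma>0$ are the transmission and recovery rates. The mass $\int_\Omega(S+I)$ is conserved.

The steady states are governed by the basic reproduction number

$$
\mathcal R_0=\sup_{0\ne f\in H^1(\Omega)}\frac{\int\beta f^2}{\int(d_I|\nabla f|^2+\gamma f^2)}.
$$

It is proved in [2] that the infection dies out if $\mathcal R_0<1$. If $\mathcal R_0>1$, there is exactly one positive steady state of each mass, the *endemic equilibrium*. The authors conjectured that it attracts every solution in which infection is initially present. The aim of this paper is to show that it need not.

### 1.1 Discussion of known results

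Peng and Liu [14] proved the conjecture when $d_S=d_I$, and when $\beta/\gamma$ is constant. Peng and Zhao [15] showed that solutions are uniformly bounded and that the infection persists when $\mathcal R_0>1$. For the analogous model on a finite network of patches [1], partial results are due to Li and Peng [12]. With mass-action incidence $\beta SI$ there can be several endemic equilibria [5], but uniqueness excludes this mechanism for (1.1). We know of no earlier example in which the endemic equilibrium of (1.1) is unstable.

Our starting point comes from nonlinear filtering. Atar and Zeitouni [3] brought Birkhoff's contraction theorem [4] into that subject. Cohen and Fausti [6] then studied the Wonham filter through logarithms of ratios of its components, in which the forcing shared by two solutions cancels. They obtained a contraction rate in the Hilbert metric that does not depend on this forcing, and used it to bound the error of an approximate solution by its discounted defect. We use the same two steps. Here the approximate solution is a fixed spatial profile of infection, and the contraction rate is proportional to $d_I$.

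The resulting limit resembles the shadow systems of reaction–diffusion theory [9], although its profile is not spatially constant. That nonlocal feedback can make a heat equation oscillate is known from Fiedler and Poláčik [7] and from the thermostat model of Guidotti and Merino [8]. Our task is to produce such feedback within (1.1), where the form of the nonlinearity is prescribed and both rates must be positive.

### 1.2 Main contributions and organization of the paper

Our first contribution is Theorem 2.1, which disproves the conjecture on every smooth bounded domain, in every dimension. An open set of initial data leads to oscillations that persist forever.

Our second contribution is the reduction behind it, Theorem 2.2. In the reduced equation, the level of infection is set by the susceptible density near chosen points. Infection also redistributes the population, and this change reaches those points only through slow diffusion. The resulting delay causes the instability.

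We also treat the patch model (Corollary 2.3), and show that the equilibrium is locally stable whenever the diffusion rates are close enough, with explicit bounds on their ratio (Proposition 2.4).

Section 2 states the results. Section 3 proves the reduction. Section 4 constructs the oscillations and ends with an explicit example. Proposition 2.4 is proved in Appendix A.

## 2 Set-up and main results

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be bounded, open and connected, with smooth boundary. We work in $C(\overline\Omega)$ with the supremum norm, and write $\operatorname{osc}f=\max f-\min f$. The Neumann Laplacian $\Delta$ generates a compact analytic contraction semigroup on this space [13]. We write $\lambda_1$ for the first positive eigenvalue of $-\Delta$, and $X_0$ for the continuous functions of mean zero.

Positive continuous data give a unique global positive solution of (1.1), depending smoothly on the data. The system is homogeneous: a positive multiple of a solution is again a solution.

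A *stable cycle* is a nonconstant periodic solution whose linearized period map, on perturbations of zero mass, has $1$ as an algebraically simple eigenvalue and all other spectrum in the open unit disc. Such an orbit attracts nearby solutions of the same mass exponentially, with asymptotic phase [11, Theorem 8.2.3].

The Hilbert projective distance between positive functions is

$$
\mathcal H(f,g)=\operatorname{osc}\log(f/g).
$$

Birkhoff's theorem [4] states that an integral operator $P$ with a continuous, strictly positive kernel on $\overline\Omega\times\overline\Omega$ satisfies

$$
\mathcal H(Pf,Pg)\le\tau\,\mathcal H(f,g)\tag{2.1}
$$

for some $\tau\in(0,1)$ depending only on the kernel.

### 2.1 Main results

**Theorem 2.1 (Sustained oscillations).** *There is $D_0=D_0(\Omega)$ with the following property. Whenever $d_I\ge D_0d_S$, there are positive $\beta,\gamma\in C^\infty(\overline\Omega)$ with $\mathcal R_0>1$ such that, for every positive mass:*

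*(i) the endemic equilibrium of (1.1) is linearly unstable;*

*(ii) there is a positive stable cycle, along which $\int_\Omega I$ is not constant.*

*In particular, the solutions starting from some nonempty open set of positive data converge to no equilibrium.*

After rescaling time, we may take $d_S=1$ and $d_I=D$. The rates will be built from the following data.

**(A1)** The function $\sigma\in C^\infty(\overline\Omega)$ is positive and satisfies the Neumann condition, and $\nu$ is a probability measure on $\overline\Omega$. We set $\varphi=1+\max\sigma-\sigma$.

**(A2)** The positive functions $K=K_D\in C^\infty(\overline\Omega)$ satisfy, as $D\to\infty$,

$$
\min K\to\infty,\qquad \frac{\max K}{D}\to0,\qquad
\nu_D:=\frac{K\varphi^2\,dx}{\int K\varphi^2}\to\nu\quad\text{weakly}.
$$

Such functions always exist. Approximate $\nu$ by smooth positive densities $b_j$, take for $K$ the multiple of $b_j/\varphi^2$ with minimum $j$, and let $j=j(D)$ tend to infinity slowly enough.

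Define

$$
\beta=K\Big(1+\frac{D\sigma}{\varphi}\Big),\qquad
\gamma=\frac{D\,(K\sigma-\Delta\sigma)}{\varphi}.\tag{2.2}
$$

Both rates are positive for large $D$. Put $v=DI/\varphi$, and let $\Phi^D_t$ be the semiflow of (1.1) in the variables $(S,v)$. The *reduced equation* is

$$
S_t=\Delta S-F(S)\,\Delta\sigma,\qquad
F(S)=\Big(\int\frac{\sigma}{S}\,d\nu\Big)^{-1}.\tag{2.3}
$$

It defines a smooth local semiflow $\Psi_t$ on positive continuous functions. This semiflow is homogeneous, conserves $\int S$, and fixes $\sigma$.

**Theorem 2.2 (Reduction).** *Assume (A1), (A2) and (2.2). Fix $R>1$ and $0<t_0<T$. Consider all continuous data such that*

$$
R^{-1}\le v_0\le R,\qquad R^{-1}\le\Psi_tS_0\le R\quad(0\le t\le T).
$$

*As $D\to\infty$, uniformly over these data and $t\in[t_0,T]$,*

$$
\Phi^D_t(S_0,v_0)-\big(\Psi_tS_0,\;F(\Psi_tS_0)\big)\longrightarrow0
\quad\text{in }C(\overline\Omega)^2.
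$$

*The Fréchet derivative of this difference with respect to $(S_0,v_0)$ tends to zero in operator norm, with the same uniformity.*

The patch model of [1] is (1.1) on a finite connected graph, with $(\Delta f)_j=\sum_kL_{jk}(f_k-f_j)$ for symmetric weights $L_{jk}\ge0$.

**Corollary 2.3 (Patches).** *Suppose the graph has diameter at least three. For all sufficiently large $d_I/d_S$, there are positive rates with $\mathcal R_0>1$ for which the endemic equilibrium is linearly unstable and attracts only a null set of data of the same mass.*

Instability requires a definite difference between the diffusion rates.

**Proposition 2.4 (Comparable diffusion rates).** *Suppose $2/3<d_I/d_S\le8/5$. For every $\Omega$ and all positive Hölder continuous $\beta,\gamma$ with $\mathcal R_0>1$, the endemic equilibrium is locally exponentially stable among solutions of the same mass.*

*Remark.* The constant $D_0$ is not explicit, and the rates (2.2) depend on $D$. We do not determine the exact set of ratios $d_I/d_S$ for which global attraction holds. Our counterexamples all have $d_I>d_S$.

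## 3 Contraction in the Hilbert projective metric

This section proves Theorem 2.2. We write the model relative to its equilibrium, show that the infection stays projectively close to $\varphi$, and then identify its amplitude.

### 3.1 Change of coordinates

Let $\mathcal Lf=\varphi^{-2}\nabla\cdot(\varphi^2\nabla f)$, with Neumann conditions.

**Lemma 3.1.** *With the rates (2.2), system (1.1) is equivalent to*

$$
\begin{aligned}
S_t&=\Delta S-v\Delta\sigma-\frac{\varphi}{D}\,KWv,\\
v_t&=D\mathcal Lv+KWv,
\end{aligned}
\qquad\text{where}\quad W=\frac{S-\sigma v}{S+\varphi v/D}.\tag{3.1}
$$

*Moreover, $\mathcal R_0>1$, and $(S,v)=(\sigma,1)$ is an endemic equilibrium.*

*Proof.* Substituting $I=\varphi v/D$ gives

$$
\beta\frac{S}{S+I}-\gamma=KW+D\frac{\Delta\sigma}{\varphi},\qquad
D\Delta I=\varphi\mathcal Lv-v\Delta\sigma.
$$

These identities yield (3.1), and $W$ vanishes at $(\sigma,1)$. Since $\Delta\sigma=-\Delta\varphi$, we also have

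$$
\int(\beta-\gamma)\varphi^2-D\int|\nabla\varphi|^2=\int K\varphi^2>0.
$$

Hence $\mathcal R_0>1$. ∎

### 3.2 The Hilbert error

The distance between the infection and the profile $\varphi$ is $\mathcal H(I,\varphi)=\mathcal H(v,1)$. The next estimate follows the scheme of [6]. A growth rate common to all locations cancels, and what remains is divided by the contraction rate.

**Lemma 3.2.** *There is $\tau\in(0,1)$, depending only on $\Omega$ and $\varphi$, such that the following holds for continuous $V$ with $\operatorname{osc}V(t)\le m$ at all times.*

*(i) If $v>0$ solves $v_t=D\mathcal Lv+Vv$, then*

$$
\mathcal H(v(t),1)\le\tau^{\lfloor Dt\rfloor}\mathcal H(v(0),1)+\frac{m}{(1-\tau)D}.
$$

*(ii) If $w_t=D\mathcal Lw+V$, then*

$$
\operatorname{osc}w(t)\le\tau^{\lfloor Dt\rfloor}\operatorname{osc}w(0)+\frac{m}{(1-\tau)D}.
$$

*Proof.* The operators $P_r=e^{r\mathcal L}$ are positive and fix constants, so they do not increase $\mathcal H(\cdot,1)$. The kernel of $P_1$ is continuous and strictly positive, so (2.1) applies to it.

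By the comparison principle,

$$
e^{\int_t^{t+h}\min V}P_{Dh}v(t)\le v(t+h)\le e^{\int_t^{t+h}\max V}P_{Dh}v(t).
$$

Therefore

$$
\mathcal H(v(t+h),1)\le\mathcal H(P_{Dh}v(t),1)+mh.
$$

Apply this once with $h=t-\lfloor Dt\rfloor/D$, and then $\lfloor Dt\rfloor$ times with $h=1/D$. Summing the geometric series proves (i).

Applying (2.1) to $1+\varepsilon w$ and $1$, and letting $\varepsilon\to0$, gives $\operatorname{osc}P_1w\le\tau\operatorname{osc}w$. Duhamel's formula and the same iteration prove (ii). ∎

### 3.3 Proof of Theorem 2.2

Write

$$
M=\max K,\qquad \rho=\frac{\int K\varphi^2}{\int\varphi^2},\qquad
\varepsilon_D(t)=\tau^{\lfloor Dt\rfloor}+\frac MD.
$$

By (A2), $\rho\to\infty$ and $M/D\to0$. Constants $C$ depend only on $\Omega,\sigma,R,T$. Fix a small $t_1>0$. Terms $o(1)$ tend to zero as $D\to\infty$ for this $t_1$, uniformly in the data.

We will twice use the following consequence of variation of constants. If $y'=-\rho(y-f+e)$, then

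$$
y(t)-f(t)=e^{-\rho(t-t')}\big(y(t')-f(t)\big)
+\rho\int_{t'}^te^{-\rho(t-r)}\big(f(r)-f(t)-e(r)\big)\,dr.\tag{3.2}
$$

Thus $y-f=o(1)$ from time $t'+t_1$ on, provided that from time $t'$ on, $y$ and $f$ are bounded, $f$ is equicontinuous, and $e=o(1)$.

*Step 1: bounds.* Let $T_D\le T$ be the largest time up to which $(2R)^{-1}\le S\le2R$. Until Step 4, we work on $[0,T_D]$.

Since $W$ has the sign of $S/\sigma-v$, comparison with constants gives $C^{-1}\le v\le C$. Hence $|W|\le C$, and the forcing in the equation for $S$ is bounded by $C$. By parabolic smoothing, $S$ is equicontinuous on $[t_1,T_D]\times\overline\Omega$, uniformly in $D$ and the data.

*Step 2: the profile.* Let $a(t)=\int\varphi^2v/\int\varphi^2$. Lemma 3.2(i), with $V=KW$, gives

$$
\|v(t)-a(t)\|\le C\varepsilon_D(t).\tag{3.3}
$$

*Step 3: the amplitude.* Integrating the equation for $v$ against $\varphi^2$, and using (3.3), we get

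$$
a'=\rho\int Wv\,d\nu_D
=\rho\Big(a-a^2\int\frac\sigma S\,d\nu_D+O(\varepsilon_D)\Big).
$$

Weak convergence of $\nu_D$ is uniform on bounded equicontinuous families. Consequently, for $t\ge t_1$,

$$
\Big(\frac1a\Big)'=-\rho\Big(\frac1a-\frac1{F(S)}+o(1)\Big).
$$

By (3.2) and (3.3),

$$
\|v(t)-F(S(t))\|=o(1),\qquad 2t_1\le t\le T_D.\tag{3.4}
$$

*Step 4: convergence of solutions.* The functional $F$ is Lipschitz on $\{(2R)^{-1}\le S\le2R\}$. Duhamel's formula, (3.4) and Gronwall's inequality give

$$
\sup_{t\le T_D}\|S(t)-\Psi_tS_0\|\le Ct_1+o(1).
$$

Since $t_1$ is arbitrary, $T_D=T$ for large $D$, and the first assertion follows.

*Step 5: convergence of derivatives.* Let $(u,w)$ solve the linearization of (3.1), with $\|u_0\|,\|w_0\|\le1$. Thus

$$
u_t=\Delta u-w\Delta\sigma-\frac\varphi DKJ,\qquad
w_t=D\mathcal Lw+KJ,
$$

where

$$
J=Ww+g\Big(\frac{vu}{S}-w\Big),\qquad
g=\frac{vS(\sigma+\varphi/D)}{(S+\varphi v/D)^2}>0.
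$$

Fix $t$, and let $\Lambda$ be the larger of $\|w_0/v_0\|$ and $\sup_{r\le t}\|u(r)/S(r)\|$. On $[0,t]$, each of the functions $z=\pm w-\Lambda v$ satisfies

$$
z_t\le D\mathcal Lz+K(W-g)z,\qquad z(0)\le0.
$$

So $z\le0$, and $\|w(t)\|\le C(1+\sup_{r\le t}\|u(r)\|)$. Gronwall's inequality in the equation for $u$ now bounds $u$, $w$ and $J$ by $C$. In particular, $u$ is uniformly equicontinuous for $t\ge t_1$.

Let $b=\int\varphi^2w/\int\varphi^2$. Lemma 3.2(ii) gives $\|w-b\|\le C\varepsilon_D$. Furthermore,

$$
J=\Big(1-\frac{2v\sigma}{S}\Big)w+\frac{v^2\sigma u}{S^2}+O(D^{-1}),
\qquad
F'(S)u=F(S)^2\int\frac{\sigma u}{S^2}\,d\nu.
$$

Using (3.4), we obtain for $t\ge2t_1$

$$
b'=\rho\int J\,d\nu_D=-\rho\big(b-F'(S)u+o(1)\big).
$$

By (3.2), $\|w-F'(S)u\|=o(1)$ for $t\ge3t_1$.

The derivative $u^\infty=\Psi_t'(S_0)u_0$ solves

$$
u^\infty_t=\Delta u^\infty-\big(F'(\Psi_tS_0)u^\infty\big)\Delta\sigma.
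$$

As in Step 4, Gronwall's inequality gives $\sup_{t\le T}\|u-u^\infty\|\le Ct_1+o(1)$. Letting $t_1\to0$ after $D\to\infty$ completes the proof. ∎

## 4 Instability and periodic solutions

We now choose $\sigma$ and $\nu$ so that the reduced equation oscillates. A single point mass $\nu$ suffices for instability. A second, small point mass will make the bifurcating orbit stable.

### 4.1 The characteristic function

Write $\langle f\rangle=\int f\,d\nu$. The linearization of (2.3) at $\sigma$ acts on $X_0$ by

$$
Au=\Delta u-\langle u/\sigma\rangle\Delta\sigma.
$$

For $s$ in the half-plane $\Pi=\{\operatorname{Re}s\ge-\lambda_1/2\}$, define

$$
U_s=-(s-\Delta)^{-1}\Delta\sigma,\qquad
Y_s=\sigma-U_s,\qquad
\chi(s)=\chi(s;\sigma,\nu)=\langle Y_s/\sigma\rangle,
$$

where the resolvent acts on $X_0$. For $s\ne0$ we have $Y_s=s(s-\Delta)^{-1}\sigma$. The function $Y_s$ has the same mean as $\sigma$, and adding a constant to $\sigma$ adds that constant to $Y_s$. Also $\|U_s\|\le C_\sigma/(1+|s|)$, so $\chi\to1$ at infinity in $\Pi$.

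**Lemma 4.1.** *The eigenvalues of $A$ in $\Pi$ are the zeros of $\chi$. A simple zero $s_0$ is an algebraically simple eigenvalue with eigenvector $U_{s_0}$, and its spectral projection sends $-\Delta\sigma$ to $U_{s_0}/\chi'(s_0)$. Away from the zeros,*

$$
(s-A)^{-1}(-\Delta\sigma)=U_s/\chi(s).
$$

*Proof.* We have $(s-A)U_s=-\chi(s)\Delta\sigma$ and $\langle U_s/\sigma\rangle=1-\chi(s)$. So each zero gives a nonzero eigenvector. At all other points of $\Pi$, direct substitution shows that

$$
(s-A)^{-1}f=(s-\Delta)^{-1}f+
\frac{\langle\sigma^{-1}(s-\Delta)^{-1}f\rangle}{\chi(s)}\,U_s.
$$

At a simple zero, the residue has rank one. Taking $f=-\Delta\sigma$ gives the remaining assertions. ∎

Fix $y\in\Omega$ for the rest of the construction.

**Lemma 4.2.** *There is a positive function $\sigma$, equal to a constant plus an element of $C_c^\infty(\Omega)$, such that $\chi(\cdot\,;\sigma,\delta_y)$ has a zero with positive real part.*

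*Proof.* Take a nonzero $f\ge0$ in $C_c^\infty(\Omega\setminus\{y\})$, and set

$$
h(s)=s\big((s-\Delta)^{-1}f\big)(y).
$$

This function is holomorphic for $\operatorname{Re}s>0$ and positive for $s>0$. Since $f$, $\Delta f$ and $\Delta^2f$ vanish at $y$, the resolvent identity gives

$$
h(s)=s^{-2}\big((s-\Delta)^{-1}\Delta^3f\big)(y)=O(s^{-3}),\qquad s\to+\infty.
$$

Suppose $h$ takes no negative real value in the right half-plane. By the open mapping theorem it does not vanish there either, so $\operatorname{Re}\sqrt h$ is a positive harmonic function. Harnack's inequality gives $h(s)\ge h(1)/s^2$ for $s\ge1$, a contradiction.

Hence $h(s_0)=-c$ for some $c>0$ and some $s_0$ with $\operatorname{Re}s_0>0$. For $\sigma=f+c$ we have $\chi=(h+c)/c$, which vanishes at $s_0$. ∎

### 4.2 Critical pairs

Call $(\sigma,\nu)$ *critical* if it satisfies (A1) and the following two conditions:

- The only zeros of $\chi$ with $\operatorname{Re}s\ge0$ are two simple zeros $\pm i\omega$, with $\omega>0$.
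- The zero $s(c)$ of $\chi(\cdot\,;\sigma+c,\nu)$ with $s(0)=i\omega$ satisfies $\operatorname{Re}s'(0)<0$.

When $\nu=\delta_y$, we have

$$
\chi(s;\sigma+c,\delta_y)=\frac{\sigma(y)\chi(s)+c}{\sigma(y)+c}.
$$

In that case, the second condition reads

$$
\operatorname{Re}\frac1{\chi'(i\omega)}>0.\tag{4.1}
$$

**Lemma 4.3.** *There is a critical pair $(\sigma,\delta_y)$.*

*Proof.* The eigenfunction expansion of the function in Lemma 4.2 converges uniformly. By Hurwitz's theorem, a sufficiently long truncation $\sigma$ is positive and still gives a zero in the open right half-plane. Let $E$ be the span of the eigenfunctions up to the truncation level.

Let $0=\mu_0<\mu_1<\dots<\mu_m$ be the eigenvalues of $-\Delta$ on $E$ whose eigenspaces do not vanish identically at $y$. Point evaluation is not continuous in $L^2$, so by enlarging $E$ we may assume $m\ge4$. For $\sigma\in E$,

$$
Y_s(y)=\frac{p_\sigma(s)}{q(s)},\qquad q(s)=\prod_{k=1}^m(s+\mu_k).
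$$

By partial fractions, $\sigma\mapsto p_\sigma$ maps $E$ linearly onto the real polynomials of degree at most $m$. Also $p_{\sigma+c}=p_\sigma+cq$. If $\sigma>0$, both $p_\sigma(0)$ and the coefficient of $s^m$ are positive.

Let $\mathcal B$ consist of the polynomials of degree at most $m$ having one of the forms

$$
(s^2+\omega^2)(s^2+\omega'^2)k(s),
\qquad\text{or}\qquad
(s^2+\omega^2)k(s)\ \text{ with }\ \operatorname{Im}\big(q(i\omega)\overline{k(i\omega)}\big)=0,
$$

where $\omega,\omega'>0$ and $k$ is a real polynomial. Each family is a smooth image of a manifold of dimension $m-1$. Thus $\mathcal B+\mathbb Rq$ has measure zero in $\mathbb R^{m+1}$. After a small perturbation of $\sigma$ in $E$, we may assume that the line $p_\sigma+\mathbb Rq$ misses $\mathcal B$.

For large $c$, all roots of $p_\sigma+cq$ have negative real part. Let $c_*>0$ be the last value at which this fails. At $c_*$, all roots lie in the closed left half-plane, and some lie on the imaginary axis. None is zero.

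Avoiding the first family means that the imaginary roots form a single simple pair. Avoiding the second means that their velocity $-q/p_{\sigma+c_*}'$ has nonzero real part. That real part is negative by the definition of $c_*$. Hence $(\sigma+c_*,\delta_y)$ is critical. ∎

Criticality can be restored after a perturbation by adding a small constant.

**Lemma 4.4.** *Let $(\sigma,\nu)$ be critical, and let $(\sigma_j,\nu_j)$ satisfy (A1), with $\inf_j\min\sigma_j>0$. Suppose that*

$$
\chi(s;\sigma_j+c,\nu_j)\to\chi(s;\sigma+c,\nu),
$$

*together with the first derivatives in $c$, uniformly for $s\in\Pi$ and small $|c|$. Then there are $c_j\to0$ such that $(\sigma_j+c_j,\nu_j)$ is critical for large $j$. The corresponding values of $\omega$ and $\chi'(i\omega)$ converge to those of $(\sigma,\nu)$.*

*Proof.* Recall that $\chi\to1$ at infinity. For some $\eta>0$ and all small $|c|$, the only zeros of the limit in $\{\operatorname{Re}s\ge-\eta\}$ are therefore $s(c)$ and its conjugate.

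By Rouché's theorem, the $j$th function has exactly two zeros there, $s_j(c)$ and its conjugate, and both are simple. The implicit function theorem gives $s_j\to s$ in $C^1$. Since $\operatorname{Re}s'(0)<0$, we can choose $c_j\to0$ with $\operatorname{Re}s_j(c_j)=0$ and $\operatorname{Re}s_j'(c_j)<0$. ∎

### 4.3 A stable cycle of the reduced equation

Write $S=\sigma(1+p)$. Expanding the harmonic mean gives

$$
F(S)=1+\langle p\rangle-\big\langle(p-\langle p\rangle)^2\big\rangle
+\big\langle(p-\langle p\rangle)^2p\big\rangle+O(\|p\|^4).\tag{4.2}
$$

We use the Hopf bifurcation theorem in the following form; see [11, §6.4] and [10, Chapter 3]. Consider a smooth family of semilinear parabolic equations that, at the critical parameter, reads

$$
u_t=Au+N_2(u,u)+N_3(u,u,u)+O(\|u\|^4),
$$

with $N_2,N_3$ symmetric multilinear. Suppose that a simple pair $\pm i\omega$ crosses the imaginary axis transversally, and that the remaining spectrum lies strictly to its left. Let $U$ be the eigenvector for $i\omega$, and set

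$$
u_{11}=2(-A)^{-1}N_2(U,\bar U),\qquad u_{20}=(2i\omega-A)^{-1}N_2(U,U).
$$

Define $\ell$ by requiring that $\ell U$ be the spectral projection of

$$
3N_3(U,U,\bar U)+2N_2(U,u_{11})+2N_2(\bar U,u_{20}).
$$

If $\operatorname{Re}\ell<0$, there is a small stable cycle for all nearby parameters at which the equilibrium is unstable.

For a critical pair, we apply this on $X_0$ to the family $(\sigma+c,\nu)$. Put

$$
p_s=U_s/\sigma,\qquad \zeta=p_{i\omega}-1=-Y_{i\omega}/\sigma,\qquad
[f,g]=\langle fg\rangle-\langle f\rangle\langle g\rangle.
$$

Note that $\langle\zeta\rangle=0$. Every nonlinear term in (2.3) is a scalar multiple of $-\Delta\sigma$, so Lemma 4.1 and (4.2) give

$$
\chi'(i\omega)\,\ell=\langle\Theta(\zeta)\rangle
+\frac{4[\zeta,\bar\zeta]\,[\zeta,p_0]}{\chi(0)}
+\frac{2[\zeta,\zeta]\,[\bar\zeta,p_{2i\omega}]}{\chi(2i\omega)},\tag{4.3}
$$

where $\Theta(z)=z^2+2|z|^2+3|z|^2z$.

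**Proposition 4.5.** *There is a pair $(\sigma,\nu)$ satisfying (A1) for which the equilibrium $\sigma$ of (2.3) is linearly unstable and (2.3) has a positive stable cycle.*

*Proof.* It suffices to find a critical pair with $\operatorname{Re}\ell<0$. Start with the pair $(\sigma,\delta_y)$ from Lemma 4.3.

*Step 1: choice of a second point.* The mean of $Y_{i\omega}$ is real and positive. By (4.1), there is therefore a point $x_0\in\Omega$ with

$$
\operatorname{Re}\frac{Y_{i\omega}(x_0)}{\chi'(i\omega)}>0.
$$

We have $x_0\ne y$, because $Y_{i\omega}(y)=0$. The cubic term dominates $\Theta$ at infinity, so we can fix $\delta\in(0,\min\sigma)$ such that

$$
\operatorname{Re}\frac{\Theta\big(-Y_{i\omega}(x_0)/\delta\big)}{\chi'(i\omega)}<0.\tag{4.4}
$$

*Step 2: lowering $\sigma$ near that point.* Choose smooth cutoffs $0\le\theta_j\le1$ with $\theta_j(x_0)=1$ and supports shrinking to $x_0$. Set

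$$
\sigma_j=(1-\theta_j)\sigma+\theta_j\delta.
$$

Then $\sigma_j\ge\delta$, $\sigma_j(x_0)=\delta$, and $\sigma_j\to\sigma$ in $L^r$ for every finite $r$.

Let $k_t$ be the Neumann heat kernel. For $x$ in a small fixed ball about $x_0$,

$$
|\partial_tk_t(y,x)|\le Ce^{-\lambda_1t},\qquad t>0.
$$

This follows from interior regularity for small $t$, and from the eigenfunction expansion for large $t$. Replacing $\sigma$ by $\sigma_j$ changes $Y_s(y)$ by

$$
\int_0^\infty e^{-st}\int_\Omega\partial_tk_t(y,x)\,(\sigma_j-\sigma)(x)\,dx\,dt.
$$

This is $O(\|\sigma_j-\sigma\|_{L^1})$, uniformly on $\Pi$. Since $\sigma_j(y)=\sigma(y)$ for large $j$, Lemma 4.4 gives critical pairs $(\sigma_j+c_j,\delta_y)$ with $c_j\to0$.

For $s$ near $i\omega$, the resolvent maps $L^r$ boundedly into $C(\overline\Omega)$ when $r$ is large. Hence the values of $\zeta(x_0)$ for these pairs converge to $-Y_{i\omega}(x_0)/\delta$. Fix a large $j$, and rename $\sigma_j+c_j$ as $\sigma$. By (4.4), we now have a critical pair $(\sigma,\delta_y)$ satisfying

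$$
\operatorname{Re}\frac{\Theta(\zeta(x_0))}{\chi'(i\omega)}<0.\tag{4.5}
$$

*Step 3: adding a second point mass.* Let $\nu_\varepsilon=(1-\varepsilon)\delta_y+\varepsilon\delta_{x_0}$. Since $Y_s$ is uniformly bounded on $\Pi$, Lemma 4.4 gives critical pairs $(\sigma+c_\varepsilon,\nu_\varepsilon)$, with $c_\varepsilon\to0$ as $\varepsilon\to0$.

Evaluate (4.3) at these pairs. Each covariance is $O(\varepsilon)$, and both denominators stay away from zero, so the last two terms are $O(\varepsilon^2)$. The identity $\langle\zeta\rangle=0$ makes the value of $\zeta$ at $y$ of order $\varepsilon$. Therefore

$$
\ell=\varepsilon\,\frac{\Theta(\zeta(x_0))}{\chi'(i\omega)}+o(\varepsilon),
$$

where the right-hand side refers to the pair in (4.5). Thus $\operatorname{Re}\ell<0$ for small $\varepsilon>0$. The Hopf theorem, applied with $c$ slightly below $c_\varepsilon$, proves the proposition. ∎

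### 4.4 Proof of Theorem 2.1

Take $(\sigma,\nu)$ from Proposition 4.5, choose $K_D$ satisfying (A2), and define the rates by (2.2). Lemma 3.1 gives $\mathcal R_0>1$. By homogeneity, each assertion needs to be proved for only one mass.

For a fixed point $S$ of $\Psi_t$, the limiting derivative in Theorem 2.2 is

$$
(u,w)\longmapsto\big(\Psi_t'(S)u,\;F'(S)\Psi_t'(S)u\big).\tag{4.6}
$$

This compact operator has the same nonzero eigenvalues as $\Psi_t'(S)$, with the same algebraic multiplicities.

*Instability.* At $S=\sigma$ and $t=1$, the operator (4.6) has an eigenvalue outside the unit disc. By norm convergence, so does $(\Phi^D_1)'(\sigma,1)$ for large $D$. Its eigenvector has zero mass, because mass is conserved. This proves (i).

*Existence of a periodic solution.* Let $S^0$ be a point on the stable cycle of (2.3), and let $T$ be its period. Choose a nonconstant Neumann eigenfunction $\psi$ such that $\int\psi\,\partial_t\Psi_tS^0\ne0$ at $t=0$. Consider the section

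$$
\Sigma=\Big\{S\in S^0+X_0:\int\psi(S-S^0)=0\Big\}.
$$

The return map $\mathcal P$ of the reduced equation has derivative of spectral radius less than one at $S^0$. In an equivalent norm, there are therefore a small closed ball $B\subset\Sigma$ about $S^0$ and a number $\kappa<1$ such that

$$
\|\mathcal PS-S^0\|\le\kappa\|S-S^0\|,\qquad S\in B.\tag{4.7}
$$

Shrinking $B$, we may fix $\eta\in(0,T/2)$ so that, for all reduced solutions starting in $B$, the function

$$
j(t)=\int\psi\,(S(t)-S^0)
$$

changes sign on $[T-\eta,T+\eta]$, with $j'$ and the endpoint values uniformly bounded away from zero. Choose $R$ so that $S(t)$ and $F(S(t))$ take values in $[2/R,R/2]$ for all these solutions and all $t\le2T$.

Define the closed, bounded, convex set

$$
\mathcal K_D=\Big\{\Big(S'-\frac{1}{D|\Omega|}\int\varphi v,\;v\Big):
S'\in B,\ R^{-1}\le v\le R\Big\}.
$$

All its elements have mass $\int S^0$. Along solutions of (3.1),

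$$
j'=\int S\Delta\psi-\int\psi\,v\Delta\sigma+O(\max K/D).
$$

By Theorem 2.2, both $j$ and $j'$ converge to their reduced counterparts, uniformly on $[T-\eta,T+\eta]$ and over $\mathcal K_D$. For large $D$, each solution from $\mathcal K_D$ thus has a unique zero of $j$ in this interval, depending continuously on the data.

Evaluation at that time defines a continuous compact map on $\mathcal K_D$. Mass is conserved and $\int\psi=0$, so the new value of $S'$ lies in $\Sigma$. It is within $o(1)$ of $\mathcal PS'$, and the new $v$ is within $o(1)$ of $F(\mathcal PS')$. By (4.7), the map sends $\mathcal K_D$ into itself.

Schauder's theorem gives a fixed point $Z_D$. Its orbit is periodic, and it is nonconstant because $j'\ne0$ at the return time. By (4.7), its $S$-component converges to $S^0$, and the return time $T_D$ converges to $T$.

*Stability.* By homogeneity, $\Psi_T'(S^0)S^0=S^0$. On all of $C(\overline\Omega)$, the operator $\Psi_T'(S^0)$ therefore has $1$ as an eigenvalue of algebraic multiplicity two, and all other spectrum lies in a disc of radius less than one.

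By Theorem 2.2, $(\Phi^D_{T_D})'(Z_D)$ converges in norm to (4.6), with $S=S^0$ and $t=T$. For large $D$, its spectrum near $1$ has total multiplicity two, and the rest lies in the open unit disc.

We know two eigenvectors with eigenvalue exactly $1$: the velocity of the orbit and, by homogeneity, $Z_D$ itself. The first has zero mass and the second has positive mass. Hence $1$ is algebraically simple on perturbations of zero mass, and the orbit is a stable cycle.

Finally, along this orbit,

$$
D\int I=F(\Psi_tS^0)\int\varphi+o(1).
$$

The function $F(\Psi_tS^0)$ is not constant. Otherwise $\Psi_tS^0$ would solve a heat equation with time-independent forcing, whose periodic solutions are stationary. This proves (ii). Nearby data of a different mass converge to a multiple of the cycle, which gives the last assertion. ∎

*Proof of Corollary 2.3.* On the graph, replace integrals by sums and set

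$$
(\mathcal Lf)_j=\sum_kL_{jk}\frac{\varphi_k}{\varphi_j}(f_k-f_j).
$$

This is an irreducible Markov generator, reversible with respect to $\varphi^2$. Section 3 and Lemma 4.1 hold with the same proofs.

In Lemma 4.2, take for $f$ the indicator of a vertex at distance at least three from $y$. Again $f$, $\Delta f$ and $\Delta^2f$ vanish at $y$, so the reduced equilibrium is unstable for a suitable $\sigma$. The instability argument above transfers this to the patch model.

Every solution converging to the equilibrium eventually lies on its local centre-stable manifold, which has positive codimension. The set of such data is therefore null. ∎

### 4.5 An explicit example

On an interval, the instability can be checked by hand. Take $\Omega=(0,\pi)$, $\nu=\delta_0$ and

$$
\sigma(x)=\Big(\cos x-\frac45\Big)^2+\frac1{50}
=\frac{29}{25}-\frac85\cos x+\frac12\cos2x.
$$

Then $\sigma(0)=3/50$, and

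$$
\chi(s)=\frac{50}{3}\Big(\frac{29}{25}-\frac85\frac{s}{s+1}+\frac12\frac{s}{s+4}\Big)
=\frac{3s^2-5s+232}{3(s+1)(s+4)}.
$$

Its zeros $(5\pm i\sqrt{2759})/6$ have positive real part. The functions

$$
K_D(x)=D^{1/8}+D^{1/2}\exp(-D^{1/8}x)
$$

satisfy (A2). With the rates (2.2), the endemic equilibrium $(S,I)=(\sigma,\varphi/D)$ is therefore linearly unstable for all large $D$.

## Appendix A: Stability for comparable diffusion rates

*Proof of Proposition 2.4.* Take $d_S=1$ and $d_I=D$. At the endemic equilibrium, $S^*+DI^*$ is harmonic with Neumann conditions, hence constant. By homogeneity, assume that it equals $1$. In this appendix, write $\varphi=DI^*$, so that $0<\varphi<1$, and define $\mathcal L$ as in Section 3.1.

Let $(u,I^*z)$ be an eigenvector of the linearization, with eigenvalue $s$, and put $w=u+\varphi z$. The eigenvalue equations become

$$
sz=D\mathcal Lz+k(w-z),\qquad
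s\Big(w+\frac{1-D}{D}\varphi z\Big)=\Delta w,\tag{A.1}
$$

where $k=\beta I^*/(S^*+I^*)^2>0$.

If $s=0$, then $w$ is constant and $z=w$. The eigenvector is a multiple of $(S^*,I^*)$, so it does not have zero mass.

Suppose now that $s\ne0$ and $\operatorname{Re}s\ge0$. Define

$$
\|f\|_1^2=\int\big(|s||f|^2+|\nabla f|^2\big),\qquad
\|f\|_2^2=\int\varphi^2\big(|s||f|^2+D|\nabla f|^2\big).
$$

Test the first equation in (A.1) against $\varphi^2\overline{(z-w)}$, and the second against $\bar w$. Multiply each identity by $e^{-i\arg(s)/2}$ and take real parts. The term $\int k\varphi^2|z-w|^2$ has a favourable sign, and $\cos(\arg(s)/2)\ge1/\sqrt2$. The Cauchy–Schwarz inequality then gives

$$
\|z\|_2\le\sqrt2\,\|w\|_2\le\sqrt2\max(1,\sqrt D)\,\|w\|_1,
\qquad
\|w\|_1\le\sqrt2\,\frac{|1-D|}{D}\,\|z\|_2.
$$

For $2/3<D\le8/5$, we have $2\max(1,\sqrt D)\,|1-D|/D<1$, so $w=z=0$.

Thus the linearization has no eigenvalue in the closed right half-plane on perturbations of zero mass. It is sectorial with compact resolvent, so the principle of linearized stability [11] applies. ∎
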